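# Solvent Accessible Surface Area and Its Gradient in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The surface of a union of $n$ balls can have of order $n^2$ boundary arcs, and the known analytical methods for its area take at least quadratic time in the worst case. We show that the arcs need not be listed. For balls with integer data bounded by $U$, a randomized algorithm computes all atomic areas and the gradient of the solvation energy to $p$ binary places in time $O(n^{35/18}U^\eta p^{O(1)})$, for every $\eta>0$. The exponent is $27/14$ when the number of distinct radii is bounded. No packing assumption is made. The algorithm arranges almost all of the weighted Delaunay triangulation in rectangular blocks and sums each block collectively. We also show that computing the area is at least as hard as counting point–plane incidences.

## Introduction

In a common implicit solvent model [1], the solvation energy of a macromolecule is

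$$G=\sum_i\sigma_iA_i .\tag{1}$$

Each atom is a ball enlarged by the probe radius [2], $A_i$ is the area of the part of its sphere outside the other balls, and $\sigma_i$ is a solvation parameter. Simulations need both $G$ and its gradient with respect to the centers.

Numerical methods sample the spheres [3], at a cost that grows as a power of the inverse error. Analytical methods avoid this dependence. Hayryan et al. [4] project each sphere stereographically and integrate over the boundary arcs. They examine all pairs of neighbors of each atom, which takes at least cubic time when all balls overlap. Power diagrams reduce the worst case to $O(n^2)$ for volume and area [5, 6], and for their derivatives [7–9]. To our knowledge this is the best previous bound for arbitrary configurations, even with $O(\log n)$-bit input and output.

For well-spaced atoms of comparable radii the surface has linear complexity [10], and existing methods are already essentially optimal. In general, however, even congruent balls can have a surface of quadratic complexity [11]. No method that visits every arc can then beat $n^2$. The present paper gives a method that does.

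**Theorem.** *Fix $\eta>0$. Let $n$ distinct balls have integer centers, radii and solvation parameters bounded in absolute value by $U\ge n$. There is a randomized algorithm which, with probability at least $0.9$, computes every $A_i$ to within $2^{-p}$ in time*

$$O\big(n^{35/18}\,U^\eta\,p^{O(1)}\big).$$

*If no two spheres are tangent and no three share a circle, it also computes all $3n$ components of $\nabla G$ to this accuracy. If the number of distinct radii is bounded, $35/18$ can be replaced by $27/14$.*

For $O(\log n)$-bit input and output the times are thus $O(n^{1.945})$ and $O(n^{1.929})$. Some restriction on the gradient is necessary, since it can be discontinuous at the excluded configurations [7]. Time is measured in the real RAM model of the data structures quoted below. The numerical sums use rationals with $(p+\log U)^{O(1)}$ bits.

The main geometric step shows that about $n^{3/2}$ edges suffice to include a side of every weighted Delaunay triangle. Several other ingredients adapt earlier ideas. The inclusion–exclusion identity is due to Naiman and Wynn [12] and Edelsbrunner [6]. Our grouping of triangles extends well-separated pairs [13], which Erickson applied to Delaunay triangulations [14]. The blocks resemble partitions of quadrilateral meshes into grids [15], and their summation follows the multipole principle [16].

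## Methods

The notation $O^*$ hides a factor $O(U^\eta)$ with $\eta>0$ arbitrarily small. We use two published tools.

**(L) Linear optimization queries [17].** For $n$ halfspaces in $\mathbb R^4$ and $n\le m\le n^2$, after $O(m^{1+\eta})$ preprocessing one can optimize a linear function over their intersection with $O(1)$ further halfspaces in time $nm^{-1/2}\log^{O(1)}n$.

**(R) Semialgebraic range searching [18]; see also [19, Section 1].** Given two sets of at most $N$ points in $\mathbb R^d$ and a semialgebraic relation of bounded complexity, the related pairs can be partitioned into products $X\times Y$ with $\sum(|X|+|Y|)=O(N^{2d/(d+1)+\eta})$, in the same expected time.

### LIFTING OF THE SPHERES

Let $B_i$ be the open ball with center $q_i$, radius $r_i$ and sphere $S_i$. Add four auxiliary unit balls, disjoint from all others. Choose their centers to be integer points of size $O(U)$ spanning a tetrahedron with $[-U,U]^3$ in its interior. On $\mathbb R^3\times\mathbb R$ put

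$$g_i(x,h)=h-2q_i\cdot x+|q_i|^2-w_i,\qquad \Pi=\{g_i\ge0\text{ for all }i\}.$$

Here $w_i$ is a perturbation of $r_i^2$. Each minimal affine dependence among the centers has at most five integer coefficients $\lambda_i=O(U^3)$. Add to each $r_i^2$ a random integer from $[1,100n^5]$ divided by $CU^3n^5$, with $C$ large. With probability at least $0.99$, all sums $\sum\lambda_i(|q_i|^2-w_i)$ are then nonzero. Those that were already nonzero keep their signs.

Consequently $\Pi$ is simple. The lower hull of the lifted points $(q_i,|q_i|^2-w_i)$ projects to the weighted Delaunay triangulation $\Delta$, which has $O(n^2)$ simplices. A set of indices is a simplex exactly when the corresponding $g_i$ have a common zero in $\Pi$. Thus tetrahedra correspond to vertices of $\Pi$, and triangles to edges. The facet $g_i=0$ projects to the power cell of $i$, which is bounded unless $i$ is auxiliary. The *degree* of an edge of $\Delta$ is the number of tetrahedra containing it.

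### FORMULA FOR THE AREA

Let $F$ be linear on each simplex of $\Delta$, with $F(q_i)=|q_i|^2-r_i^2$ at the vertices. Scaling the perturbation towards zero does not change $\Delta$. Hence $F$ is convex, and $F(q_i)\le |q_i|^2-r_i^2$ for all $i$.

Fix $x$. The convex set $\{y:F(y)<2y\cdot x-|x|^2\}$ is nonempty exactly when $x$ lies in some ball. It deformation retracts onto the subcomplex spanned by the vertices $i$ with $x\in B_i$. Taking Euler characteristics gives the identity of [6, 12]:

$$\mathbf 1_{\bigcup B_i}(x)=\sum_{\tau\in\Delta}(-1)^{\dim\tau}\prod_{k\in\tau}\mathbf 1_{B_k}(x).\tag{2}$$

Integrating its jump across $S_i$, we obtain

$$A_i=\sum_{\tau\ni i}(-1)^{\dim\tau}\operatorname{area}\Big(S_i\cap\bigcap_{k\in\tau\setminus\{i\}}B_k\Big).\tag{3}$$

Call a function *elementary* if it equals $\alpha_0+\sum_k\alpha_k\arctan\beta_k$, where the $\alpha_k,\beta_k$ are computed from its arguments by a fixed loop-free program using integer constants, arithmetic, square roots and sign tests.

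Each term of (3) is an elementary function of at most four balls. Indeed, its region is cut out by at most three circles. The corners solve quadratic equations, and finitely many sign tests identify the boundary arcs. The Gauss–Bonnet theorem, or the arc formula of [4], expresses the area through angles whose sines and cosines the program can compute.

### FORMULA FOR THE GRADIENT

Assume the hypothesis on tangencies and circles. Suppose $S_i$ and $S_j$ meet in a circle $C_{ij}$ of radius $\rho$ with angular coordinate $\varphi$, and put $d_{ij}=|q_i-q_j|$. Along $C_{ij}$, the gradient of $|x-q_j|^2$ within $S_i$ has length $2d_{ij}\rho/r_i$. Integrating the normal velocity of the circle gives

$$\frac{\partial A_i}{\partial q_j}=-\frac{r_i}{d_{ij}}\int_{\text{exposed part of }C_{ij}}(x-q_j)\,d\varphi .$$

This is continuous in the centers, because $C_{ij}$ meets each other sphere in at most two points. For disjoint spheres the derivative is zero. Taking the jump of (2) across both $S_i$ and $S_j$ yields

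$$\frac{\partial A_i}{\partial q_j}=\sum_{\tau\ni i,j}(-1)^{\dim\tau}\frac{r_i}{d_{ij}}\int_{C_{ij}\cap\bigcap_{k\in\tau\setminus\{i,j\}}B_k}(x-q_j)\,d\varphi .\tag{4}$$

These terms are elementary too. Translation invariance gives $\partial A_i/\partial q_i=-\sum_{j\ne i}\partial A_i/\partial q_j$.

### COVERING THE TRIANGLES BY FEW EDGES

**Proposition 1.** *There is a set $E$ of $O^*(n^{3/2})$ edges of $\Delta$ such that every triangle of $\Delta$ has a side in $E$.*

This set is used only in the analysis. We put into it the $O(n)$ edges at auxiliary vertices, and consider only the remaining triangles.

Label a triangle $abc$ so that $|ab|\le|bc|\le|ac|$. Let $u,u'$ be the unit vectors from $b$ towards $a$ and $c$. The sine of the angle at $b$ lies between $|u+u'|/2$ and $|u+u'|$.

**Lemma 1.** *Fix $b$ and $\theta$. For the triangles $abc$ with $\theta\le|u+u'|<2\theta$, the vectors $u$ lie in $O(\log U)$ spherical caps of radius $O(\theta)$.*

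*Proof.* Let $\|y\|$ be the maximum minus the minimum of $y\cdot x$ over the power cell of $b$. Put $m=u+u'$. Both $u\cdot x$ and $u'\cdot x$ are maximized on the edge dual to $abc$, so $\|u\|\le\|m\|$.

By John's theorem, in suitable orthonormal coordinates $\|y\|$ is within a constant factor of $\max_k\omega_k|y_k|$, where $\omega_1\ge\omega_2\ge\omega_3>0$. The vertices of the cell are rational of height $U^{O(1)}$, so $\omega_1/\omega_3\le U^{O(1)}$.

If the maximum for $m$ occurs at $k\ge2$, then $u_1,u_2=O(\theta)$, which accounts for two caps. Otherwise $|u_1|=O(|m_1|)$ and $\theta U^{-O(1)}\le|m_1|\le2\theta$. Divide these triangles into $O(\log U)$ classes by the sign and dyadic size of $m_1$.

Suppose that two triangles of one class, with data $(u,u',m)$ and $(v,v',m')$, have an angle of at least $C\theta$ between the lines $\mathbb Ru$ and $\mathbb Rv$. For large $C$ we get $|u_2v_3-u_3v_2|\ge C\theta/2$. For each $\kappa\in[1/4,4]$, the last two coordinates of

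$$m+\alpha u=\kappa m'+\beta v$$

therefore determine $\alpha,\beta=O(1/C)$, continuously in $\kappa$. The difference of the first coordinates is $m_1-\kappa m_1'+O(|m_1|/C)$, which changes sign on this interval.

So for some $\kappa$ we have $(1+\alpha)u+u'=(\kappa+\beta)v+\kappa v'$, with positive coefficients. The relative interiors of the two triangles then meet, which is impossible. Each class thus needs only two caps. ∎

For a set $T$ of ordered triangles $\tau=(\tau_1,\tau_2,\tau_3)$, let $n_i(T)$ count its distinct $i$th vertices, and put

$$\nu(T)=\sqrt{n_1(T)\,n_2(T)\,n_3(T)}.$$

Call $T$ *$s$-uniform* if there are $\mu_1,\mu_2,\mu_3>0$ such that, for all $\tau,\pi\in T$ and all $i$,

$$\mu_ig_{\tau_i}=\mu_ig_{\pi_i}+\sum_{j=1}^3\lambda_j\mu_jg_{\pi_j}+\ell(t_\pi)\tag{5}$$

for some $|\lambda_j|\le s$ and some affine function $\ell$. Here $t_\pi$ is the coordinate of $x$ normal to the triangle $\pi$. Subsets of uniform sets are uniform.

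**Lemma 2.** *For fixed $s>0$, the triangles can be partitioned into $s$-uniform sets $T$ with $\sum\nu(T)=O(n^{3/2}\log^4U)$.*

*Proof.* First fix powers of two $d,e,\theta$ within a factor two of $|ab|$, $|bc|$ and $|u+u'|$. There are $O(\log^3U)$ choices. Next fix the point $u_0$ nearest to $u$ in a maximal $\theta$-separated subset of the unit sphere. Decomposing vectors relative to $u_0$, define $|y|_*=|y_\parallel|+|y_\perp|/\theta$.

Then $|u|_*,|u'|_*=O(1)$. Also, if the orthogonal projection of $y$ onto the plane of the triangle is $\alpha u+\beta u'$, then $|\alpha|+|\beta|=O(|y|_*)$.

Finally, fix the boxes containing $q_a$ and $q_b$ in a grid aligned with $u_0$, with sides $s'd$, $s'd\theta$, $s'd\theta$. Fix the box containing $q_c$ in the same kind of grid with $e$ in place of $d$. Here $s'$ is a small constant multiple of $s$. These choices define the sets $T$.

Let $y=q_{\tau_i}-q_{\pi_i}$ for $\tau,\pi\in T$. Write its projection onto the plane of $\pi$ as $\sum_j\xi_jq_{\pi_j}$ with $\sum_j\xi_j=0$. Then

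$$\xi_1,\xi_2=O(|y|_*/d),\qquad \xi_3=O(|y|_*/e),$$

and $g_{\tau_i}-g_{\pi_i}-\sum_j\xi_jg_{\pi_j}$ is affine in $t_\pi$. We have $|y|_*=O(s'd)$ for $i=1,2$ and $|y|_*=O(s'e)$ for $i=3$. Thus (5) holds with $\mu=(1,1,d/e)$.

Now fix $d,e,\theta$. A vertex $b$ is a second vertex in $O(\log U)$ sets. Indeed, Lemma 1 limits the choices of $u_0$, and the boxes then have $O(1)$ choices.

If $a$ is a first and $c$ a third vertex of $T$, then $q_a-q_c$ has length $\Omega(e)$, and its component perpendicular to $u_0$ is $O(\theta e)$. So the pair $(a,c)$ leaves $O(1)$ choices for $u_0$ and the boxes.

Altogether, $\sum n_2=O(n\log^4U)$ and $\sum n_1n_3=O(n^2\log^3U)$. Apply the Cauchy–Schwarz inequality. ∎

Let $z_\tau$ be the midpoint of the edge of $\Pi$ dual to $\tau$. For uniform $T$ put

$$M_i(T)=\mu_i\max_{\tau,\tau'\in T}g_{\tau_i}(z_{\tau'}),$$

keeping the same $\mu_i$ for all subsets of $T$.

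**Lemma 3.** *Let $\delta$ be sufficiently small and $s=\delta^{10}$. Suppose $T$ is $s$-uniform and at least two $M_i(T)$ are positive. Then $T$ has a partition into sets $T'$ with $\sum\nu(T')\le42\,\nu(T)$, each satisfying $M_i(T')\le\delta M_i(T)$ for some $i$ with $M_i(T)>0$.*

*Proof.* All implied constants in this proof are absolute. Permute the three positions so that $M_1\le M_2\le M_3$. Fix $\pi\in T$, write $t=t_\pi$, and identify each $\tau$ with $z_\tau$.

For second vertices $b$ and third vertices $c$, put $G_b=\mu_2g_b/M_2$ and $G_c=\mu_3g_c/M_3$. Let $\gamma=G_{\pi_3}$. On $T$ these functions take values in $[0,1]$, and (5) gives

$$G_c=\gamma-\ell_c(t)+O(s),\qquad G_b-G_{b'}=\kappa\gamma+\ell(t)+O(s).\tag{6}$$

The functions $\ell_c,\ell$ are affine, and $\kappa,\ell$ depend on $b,b'$.

If $t$ were constant on $T$, each $G_c$ would be $O(s)$, because (6) would give $G_{\tau_3}(\tau')+G_{\tau'_3}(\tau)=O(s)$. This contradicts the definition of $M_3$. So we may rescale $t$ to have minimum $0$ and maximum $1$ on $T$. Every $\ell_c$ then has slope at most $3$ in absolute value.

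Put $f=\max_c\ell_c$ and $\phi_c=f-\ell_c$. Since $\min_cG_c=0$ on $T$, we have $f=\gamma+O(s)$ and $\phi_c=G_c+O(s)$ there. Each $\phi_c$ is nonnegative, convex and $6$-Lipschitz.

*Windows.* Sort $T$ by $t$ and cut it greedily into maximal runs $W_1,W_2,\dots$ with $M_3(W_k)\le\delta M_3$. We call these runs windows. The union of two consecutive windows contains points, at times $t',t''$, such that for some $c$

$$\phi_c(t')=O(s),\qquad \phi_c(t'')\ge\delta-O(s).\tag{7}$$

Hence $|t'-t''|\ge\delta/7$. There are therefore $O(1/\delta)$ windows, and windows whose indices differ by at least three are at least $\delta/7$ apart.

*Curvature.* The *defect* of a function at a point of an interval is the height of the chord above its graph. The functions $f$ and $\phi_c$ have the same defect.

Take an interval with endpoints in $W_k$ and $W_l$, where $l\ge k+7$, and let $H$ be the maximum defect of $f$. Choose (7) in $W_{k+3}\cup W_{k+4}$. The chord of $\phi_c$ is nonnegative and is at most $H+O(s)$ at $t'$, which is at least $\delta/7$ from both endpoints. It is therefore at most $7(H+O(s))/\delta$ throughout the interval. Evaluating at $t''$ gives $H\ge\delta^2/8$.

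Treat the seven residue classes of window indices modulo $7$ separately. Within one class two facts follow.

1. Each $c$ occurs in at most one window. Otherwise $\phi_c=O(s)$ at both endpoints, forcing $H=O(s)$.
2. For three points in distinct windows, the defect of $\gamma$ at the middle one is $\Omega(\delta^3)$. This follows because the defect of $f$ is concave and the points are at least $\delta/7$ apart.

*Second vertices.* Say that $b,b'$ *alternate* if they occur in the order $b,b',b,b'$, or its reverse, in four distinct windows. Then $G_b-G_{b'}$ has weakly alternating signs at four points. Its defects at the two inner points, each taken relative to the adjacent points, have weakly opposite signs.

By (6) and fact 2, $\kappa=O(s/\delta^3)$. Thus $\ell$ has alternating signs up to $O(s/\delta^3)$ at four points spaced at least $\delta/7$ apart. It follows that

$$G_b-G_{b'}=O(s/\delta^4)\quad\text{on all of }T.\tag{8}$$

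Consider the alternation graph on those $b$ that occur in at least four windows. Two vertices with the same first four windows are adjacent, so shortest paths have length $O(\delta^{-4})$. By (8), any $b,b'$ in one component satisfy $|G_b-G_{b'}|=O(\delta^2)\le\delta$. Hence a set $T'$ whose second vertices lie in one component has $M_2(T')\le\delta M_2$.

*The partition.* Represent the windows by points in order on a circle, and each such $b$ by the convex polygon on its windows. Two inscribed polygons with at least four vertices each have overlapping interiors exactly when they have crossing chords, that is, when they alternate. The components thus occupy disjoint connected open sets. So the incidence graph between components and windows is planar. Orient it with outdegree at most five.

Each triangle whose second vertex belongs to a component determines an edge of this graph. Put it into a part labeled by the head of that edge. Put every other triangle into the part labeled by its window. A window part reduces $M_3$ by the factor $\delta$, and a component part reduces $M_2$ by that factor.

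Each second or third vertex occurs in at most six parts per residue class, hence in at most $42$ parts. Therefore

$$\sum\nu(T')\le\sqrt{n_1(T)\sum n_2(T')\sum n_3(T')}\le42\,\nu(T).\qquad∎$$

*Proof of Proposition 1.* Apply Lemma 3 recursively to the sets of Lemma 2. When two $M_i$ vanish, all triangles of the set share an edge. We put that edge into $E$.

A positive $M_i/\mu_i$ lies between $U^{-O(1)}$ and $U^{O(1)}$. The recursion therefore has depth $L=O(1+\log U/\log(1/\delta))$. Every nonempty set has $\nu\ge1$, so $|E|=O(42^Ln^{3/2}\log^4U)$. For a small enough constant $\delta=\delta(\eta)$, this is $O(n^{3/2}U^\eta)$. ∎

Call the edges of $E$ *heavy* and the others *light*. A tetrahedron is *ordinary* if it has exactly two heavy edges, these are opposite, and its four light edges have degree four. An ordinary tetrahedron has no auxiliary vertex.

**Lemma 4.** *All but $O(|E|)$ tetrahedra are ordinary.*

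*Proof.* Let $m_a$ count the heavy edges at $a$. The link of $a$ is planar, so at most $3m_a$ triangles have two heavy sides at $a$. Thus only $O(|E|)$ tetrahedra contain a triangle with two heavy sides. In every other tetrahedron each face has exactly one heavy side, so there are exactly two heavy edges, and they are opposite.

Let $ab$ be light, of degree $k$. Each vertex of its link is joined to $a$ or $b$ by a heavy edge. At least $k/2$ are joined to one endpoint, say $a$.

If $k=3$, then $ab$ belongs to one of the $O(|E|)$ tetrahedra just excluded. If $k\ge5$, then in the link of $a$ the vertex $b$ is adjacent to at least $\lceil k/2\rceil\ge3$ heavy neighbors of $a$. Suppose there are $v$ such vertices $b$, with $e$ such adjacencies. The bipartite planar bound gives $3v\le e\le2(v+m_a)$, so $e\le6m_a$. The degrees of all light edges of degree other than four therefore sum to $O(|E|)$. ∎

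### SUMMATION OVER A RECTANGULAR ARRAY

**Lemma 5.** *Let $K(u,v)$ be elementary, with $u,v\in\mathbb Z^d$ and possibly $O(1)$ further fixed integer parameters. Given at most $N\le U^{O(1)}$ rows $u$ and columns $v$ with integer weights, all numbers being $U^{O(1)}$, one can compute all weighted row and column sums to within $2^{-p}$ in expected time $O^*(N^{2d/(d+1)}p^{O(1)})$.*

*Proof.* Every intermediate value of the program is algebraic, of bounded degree and height $U^{O(1)}$. It is therefore zero or has modulus between $U^{-O(1)}$ and $U^{O(1)}$.

The *type* of $(u,v)$ records the branches taken, the sign of each intermediate value, and the interval $[(3/2)^k,(3/2)^{k+1})$ containing each nonzero modulus. There are $\log^{O(1)}U$ types. By quantifier elimination each is a semialgebraic relation of bounded complexity. Apply (R) to each type.

Within a type, replace values known to be zero by $0$. Replace each reciprocal, square root and arctangent by its degree-$m$ Taylor polynomial at the recorded point $z_0=\pm(3/2)^k$. Round the coefficients to $O(m\log U)$ bits.

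These functions are analytic for $|z-z_0|<|z_0|$. For $|z-z_0|\le0.6|z_0|$, the error is at most $U^{O(1)}2^{-\Omega(m)}$, and their derivatives are $U^{O(1)}$. The program has bounded length, so errors are amplified by at most $U^{O(1)}$.

Taking $m=O(p+\log U)$ thus gives a polynomial in $(u,v)$ accurate enough for all the weighted sums. It has $m^{O(1)}$ monomials $u^\alpha v^\beta$. On a product $X\times Y$, compute the weighted moments of $v^\beta$ over $Y$ and substitute them for each $u\in X$. This gives the row sums in time $(|X|+|Y|)m^{O(1)}$. Column sums are symmetric. ∎

## Results

### DESCRIPTION OF THE ALGORITHM

Let $P=(a_0,\dots,a_k)$ and $Q=(b_0,\dots,b_l)$ be disjoint sequences of distinct vertices, with $k,l\ge1$. The *block* $P*Q$ is the $k\times l$ array of tetrahedra $a_{i-1}a_ib_{j-1}b_j$. Its boundary is a combinatorial sphere with $2(k+l)$ triangles. Its *border* consists of its first and last rows and columns, and its *length* is $k+l$.

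The algorithm *lists* some tetrahedra of $\Delta$ and *accepts* some blocks. A tetrahedron is *open* if it is neither listed nor in an accepted block. Adjacency means sharing a triangle. A query (L) along the dual edge of $\Pi$ finds the tetrahedron across a given triangle.

Choose $J$ with $2^J=\Theta(n^{1/4})$. Give each index an independent uniform number in $[0,1]$, and let $R_m$ consist of the indices whose numbers are at most $2^{-m}$. Put $D_m=\lceil C2^m\log n\rceil$, with $C$ large.

Order the tetrahedra by the coordinate $h$ of their dual vertices, breaking ties lexicographically. The function $h$ is bounded below on $\Pi$, and every tetrahedron except the lowest has a lower neighbor.

**Step 1.** For each index, use (L) to find the lowest tetrahedron containing it, if there is one. From there walk repeatedly to the lowest neighbor. Stop at the global minimum, or on stepping into a tetrahedron with a vertex in $R_J$. List all tetrahedra on these walks.

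**Step 2.** For $m=J,J-1,\dots,0$, perform the following round.

- **(a)** While an open tetrahedron adjacent to a listed one has a vertex in $R_m$, list it.
- **(b)** Find all *candidates*. These are the blocks with $k,l\le2D_J+1$ whose border consists of open tetrahedra of $\Delta$ and whose boundary triangles all belong to listed tetrahedra. Accept those that pass the test of Lemma 6, discarding duplicates.

**Step 3.** Evaluate the terms of (3) and (4) directly for the listed tetrahedra and their faces, counting each face once. Sum the remaining terms block by block, using Lemma 5.

By the definition of a candidate, no open tetrahedron is adjacent to an accepted block. Two more properties hold after every execution of (a).

First, no open tetrahedron has a vertex in $R_m$. The tetrahedra at such a vertex form a connected set containing a listed one. If any were open, some open one would be adjacent to a listed one. In particular, nothing is open after round $0$.

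Second, the listed set is connected and contains every vertex of $\Delta$. After (a) in round $J$, all tetrahedra at vertices of $R_J$ are listed. Every walk ends at the global minimum or at such a vertex, whose own walk starts lower. Induction on the starting height proves connectivity. Later additions preserve it.

The test checks two conditions. The oriented volumes of $a_{i-1}a_ib_{j-1}b_j$ must all have the same nonzero sign. The lifted tetrahedra must also meet convexly along every interior triangle of the block.

**Lemma 6.** *A candidate passes the test exactly when it is contained in $\Delta$, and all its tetrahedra are then open. The test takes expected time $O^*((k+l)^{12/7})$.*

*Proof.* Both conditions are clearly necessary. Suppose they hold. The boundary of the candidate is an embedded sphere in $\Delta$, enclosing a region $\Omega$. By the orientation condition, the number of its tetrahedra covering a generic point equals the winding number of this sphere. They therefore tile $\Omega$.

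The listed set is connected, has a member outside $\Omega$, and contains no border tetrahedron. So it lies entirely outside $\Omega$. In particular, every vertex of $\Delta$ belongs to a tetrahedron outside $\Omega$.

Replace $\Delta$ inside $\Omega$ by the candidate, and interpolate the lifted heights linearly. The resulting function is convex across every triangle. On $\partial\Omega$ this holds because both adjacent tetrahedra belong to $\Delta$. The function is therefore convex along generic segments, and each affine piece lies on or below all lifted vertices. Hence every tetrahedron of the candidate belongs to $\Delta$. None is listed. None lies in an earlier block, since those blocks are surrounded by listed tetrahedra.

An orientation test relates two centers from $P$ to two from $Q$, so it has six parameters on each side. A convexity test is the sign of a $5\times5$ determinant with three homogeneous lifted points from one sequence and two from the other. This sign depends only on two oriented subspaces of $\mathbb R^5$, of dimensions three and two. Each is specified by six parameters in one of finitely many charts. Thus (R), with $d=6$, detects any violation. ∎

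### ANALYSIS OF ACCURACY AND PERFORMANCE

**Lemma 7.** *The expected number of listed tetrahedra is $O^*(n^{7/4})$.*

*Proof.* The path that a walk would follow without stopping is independent of $R_J$. Any $k$ tetrahedra of $\Delta$ involve $\Omega(\sqrt k)$ vertices, since they belong to the weighted Delaunay triangulation of those vertices. A walk therefore exceeds $k$ steps with probability at most $\exp(-\Omega(2^{-J}\sqrt k))$. The expected total length of the walks is $O(n4^J)=O(n^{3/2})$. Round $J$ lists $O(n^22^{-J})=O(n^{7/4})$ tetrahedra in expectation.

Let $Z$ consist of the tetrahedra that lie on a walk or are not ordinary. By Lemma 4, its expected size is $O^*(n^{3/2})$.

A union bound shows that, with probability $1-O(n^{-3})$, the following holds for all $m$: any $D_m$ consecutive distinct vertices in the link of any edge include a member of $R_m$. We bound the open set after round $m$ on this event. Write $D=D_m$.

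Define two injective partial maps on ordered tetrahedra:

$$\Phi(a,a',b,b')=(a,a',b',b''),\qquad \Psi(a,a',b,b')=(a',a'',b,b').$$

They move across $aa'b'$ and $a'bb'$, respectively. Both maps and their inverses are defined outside $Z$.

Order each ordinary tetrahedron as $\tau=(a_0,a_1,b_0,b_1)$, with $a_0a_1$ and $b_0b_1$ heavy. Call it *flat* if both heavy edges have degree at least $2D+2$, and $\Psi^i\Phi^j\tau$ exists and lies outside $Z$ for all $|i|,|j|\le D$. By injectivity, all but $O(D^2|Z|+D|E|)$ tetrahedra are flat.

For flat $\tau$, define $a_i$ by iterating $\Psi^{\pm1}$ and $b_j$ by iterating $\Phi^{\pm1}$. We claim that

$$\Psi^i\Phi^j\tau=(a_i,a_{i+1},b_j,b_{j+1})\qquad(|i|,|j|\le D).\tag{9}$$

Each move retains one heavy edge, so the first and last pairs stay heavy. Suppose (9) holds at $(i,j)$, $(i+1,j)$ and $(i,j+1)$. The light edge $a_{i+1}b_{j+1}$ has degree four, and its link contains the path $a_{i+2},b_j,a_i,b_{j+2}$. Its fourth tetrahedron is therefore $a_{i+1}a_{i+2}b_{j+1}b_{j+2}$. This proves (9) at $(i+1,j+1)$. The other three quadrants are symmetric.

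The degree condition makes the $a_i$ distinct and the $b_j$ distinct. By (9), no $a_i$ equals a $b_j$.

Suppose a flat $\tau$ is open after (a). Extend $a_0a_1$ and $b_0b_1$ in both directions, stopping just before the first members of $R_m$. This gives a block within (9). Its tetrahedra lie on no walk and have no vertex in $R_m$, so none is listed. Being connected to $\tau$, they are all open. Every neighbor of the block has a vertex in $R_m$ and is adjacent to an open tetrahedron, so it is listed. The block is thus a candidate and is accepted.

So no flat tetrahedron is open after round $m$. The expected number of open tetrahedra is then $O^*(4^mn^{3/2})$, since the exceptional event contributes negligibly.

Given $R_m,\dots,R_J$, an open tetrahedron has a vertex in $R_{m-1}$ with probability $O(2^{-m})$. Round $m-1$ therefore lists $O^*(2^mn^{3/2})$ tetrahedra in expectation. Summing over $m\le J$ proves the lemma. ∎

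*Proof of the Theorem.* Let $N$ be the number of listed tetrahedra. Apart from the $n$ initial queries, we query only the neighbors of listed tetrahedra and of their open neighbors. Dictionaries of listed tetrahedra and accepted borders identify those open neighbors. With preprocessing parameter $n^{11/6}$ in (L), a query costs $O^*(n^{1/12})$. By Lemma 7, the expected total is $O^*(n^{11/6})$.

Each side of a candidate is a maximal run of open tetrahedra around an edge, all adjacent to listed tetrahedra. These runs have total length $O(N)$ in a round. A candidate is determined by an ordered corner tetrahedron at the end of two runs, so each run is a side of $O(1)$ candidates. The candidates can therefore be found in time $O^*(N)$. Their lengths sum to $O(N)$, and each is $O^*(n^{1/4})$.

In Step 3, the boundary faces of accepted blocks are already faces of listed tetrahedra. The remaining simplices of a block belong to no other block and form four rectangular arrays:

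- the tetrahedra $a_{i-1}a_ib_{j-1}b_j$;
- the triangles $a_{i-1}a_ib_j$ with $0<j<l$;
- the triangles $a_ib_{j-1}b_j$ with $0<i<k$;
- the edges $a_ib_j$ with $0<i<k$ and $0<j<l$.

By (1), (3) and (4), their contributions to each $A_i$ and each component of $\nabla G$ are weighted row or column sums of elementary functions. A row or column describes at most two balls, so Lemma 5 applies with $d=8$. If the number of distinct radii is bounded, split the rows and columns by radii and use $d=6$. Increasing $p$ by $O(\log U)$ keeps the accumulated error below $2^{-p}$.

The tests and sums therefore take expected time

$$O^*\Big(n^{7/4}\cdot\big(n^{1/4}\big)^{(d-1)/(d+1)}\,p^{O(1)}\Big).$$

The exponent is $35/18$ for $d=8$ and $27/14$ for $d=6$. Both exceed $11/6$. Markov's inequality and the bound on failure of the perturbation give the stated probability. ∎

### A LIMIT ON FURTHER IMPROVEMENT

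Counting incidences between $n$ points and $n$ planes is the three-dimensional Hopcroft problem. The best published bound we know is $O(n^{3/2})$ [20]. The following reduction perturbs a configuration like that of Edelsbrunner and Pach [11].

**Proposition 2.** *Counting incidences between $n$ points $(\alpha_i,\beta_i,\gamma_i)$ and $n$ planes $\alpha'_jx+\beta'_jy+z+\gamma'_j=0$, with integer data bounded by $H\ge n$, reduces to $O(1)$ area computations for at most $2n$ congruent balls, with $U=H^{O(1)}$ and $p=O(\log H)$.*

*Proof.* Put $F_{ij}=\alpha_i\alpha'_j+\beta_i\beta'_j+\gamma_i+\gamma'_j$. For integer $F$, the indicator of $F=0$ is $(F+1)_+-2F_++(F-1)_+$. It therefore suffices to compute the integer $\sum(F_{ij})_+$.

Add $i/(10H^5)$ to $\alpha_i$ and $j/(10H^5)$ to $\beta'_j$. This changes the sum by at most $1/5$. It separates the $\alpha_i$ from each other, and likewise the $\beta'_j$, by $H^{-O(1)}$. Place unit balls at

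$$a_i=\Big(\varepsilon\alpha_i,\ \frac{\varepsilon^2\beta_i}2,\ \frac{\varepsilon^2\alpha_i^2+\varepsilon^3\gamma_i}4\Big),\qquad
b_j=\Big(\frac{\varepsilon^2\alpha'_j}2,\ \varepsilon\beta'_j,\ 2-\frac{\varepsilon^2\beta_j'^2+\varepsilon^3\gamma'_j}4\Big).$$

With implied constants polynomial in $H$, we have $|a_i-b_j|^2=4-\varepsilon^3F_{ij}+O(\varepsilon^4)$. Any point $x$ in the lens common to these two balls is within $O(\varepsilon^{3/2})$ of their midpoint and satisfies $|x-a_i|^2=1-O(\varepsilon^3)$. Expansion then gives

$$|x-a_k|^2=1+\tfrac12\varepsilon^2(\alpha_k-\alpha_i)^2+O(\varepsilon^{5/2}),$$

and similarly for the balls centered at $b_l$. For $\varepsilon=H^{-C}$ with $C$ large, each lens avoids all other balls.

The areas of the two separate unions, minus the area of the whole union, therefore equal

$$\sum_{i,j}2\pi\big(2-|a_i-b_j|\big)_+=\frac\pi2\,\varepsilon^3\sum_{i,j}(F_{ij})_++O(\varepsilon^4).$$

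Scale the data to integers and round the recovered sum. ∎

If every $F_{ij}$ is positive, this surface has $n^2$ boundary circles. Quadratic complexity thus occurs with congruent balls and $U=n^{O(1)}$, where our algorithm takes time $O(n^{27/14+\eta})$ for $p=O(\log n)$.

## Concluding remarks and further work

The accessible areas and the gradient of the solvation energy can be computed to high precision in less time than it takes, in the worst case, to write down the surface. The result is asymptotic. Its constants are large, and we report no implementation or speedup for ordinary protein conformations.

Two questions remain. One is whether the factor $U^\eta$ can be replaced by a power of $\log U$. The other is the true exponent of the problem. Our bound is $35/18$, and by Proposition 2 any exponent below $3/2$ would also improve integer point–plane incidence counting.
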